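\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exa}[thm]{Example}

\newcommand{\ML}{\mathsf{MATLANG}}
\newcommand{\fcML}{\mathsf{fc}\text{-}\ML}
\newcommand{\qhML}{\mathsf{qh}\text{-}\ML}
\newcommand{\FO}{\mathsf{FO}^{\wedge}_2}
\newcommand{\hFO}{\mathsf{h}\text{-}\FO}
\newcommand{\mA}{\mathbf{A}}
\newcommand{\mH}{\mathbf{H}}
\newcommand{\ones}{\mathbf{1}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\free}{\mathit{free}}
\newcommand{\at}{\mathit{at}}
\newcommand{\atr}{\mathit{at}_{\mathrm{rel}}}
\newcommand{\Rel}{\mathit{Rel}}
\newcommand{\sem}[1]{\llbracket #1\rrbracket}

\title{A Short Proof of the Characterization of Free-Connex\\ and Q-Hierarchical Linear Algebra Queries}
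\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent A sparse matrix is a relation annotated in a semiring, so guarantees for relational queries can be carried over to linear algebra. Mu\~noz, Riveros and Vansummeren determined the fragments of the matrix language MATLANG that match the binary free-connex and q-hierarchical conjunctive queries, and described both in two-variable logic. In this paper, we give a short and self-contained proof of their characterization, for all commutative semirings, matrix types and schema encodings. Query plans are replaced by a linear order on the variables, and the elimination of equality atoms is avoided by letting one variable index both the rows and the columns of a matrix. Each translation is defined once and serves both fragments. The resulting normal form also gives the enumeration and update algorithms for the two matrix languages directly.
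\end{abstract}

\section{Introduction}

Much of data analysis consists of operations on large sparse matrices, and the cost of such a computation depends heavily on how it is carried out. For instance, the pointwise product of a sparse matrix with the outer product of two vectors can be computed in linear time, although the outer product itself has quadratic size. The query language $\ML$~\cite{BGVW} offers a formal setting in which to ask which programs admit such savings.

For conjunctive queries (CQs) the corresponding question is well understood. The answers to a \emph{free-connex} CQ can be listed with constant delay after linear preprocessing~\cite{BDG}, and for a \emph{q-hierarchical} CQ the underlying data structure can also be updated in constant time~\cite{BKS}. The main result of Mu\~noz, Riveros and Vansummeren~\cite{MRV} locates these two classes inside linear algebra. Over binary relations and any commutative semiring,
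\[
\begin{array}{ccccl}
\fcML & \equiv & \FO & \equiv & \text{free-connex CQs},\\
\qhML & \equiv & \hFO & \equiv & \text{q-hierarchical CQs},
\end{array}
\]
where $\FO$ is conjunctive logic with two variables and $\hFO$ is its hierarchical fragment. Their proof~\cite[Sections~5--8]{MRV} has eight translations and about thirty auxiliary statements. It imports two characterizations of CQs by query plans~\cite{IUV,IUVVL}, develops rules for normalizing and combining such plans, and passes through two logics with equality, from which equality must then be removed.

In this work, we prove the same result from the definitions, with three lemmas and four translations. Our contributions are the following.
\begin{enumerate}
\item We relate CQs and formulas through an order on the variables in which each variable has at most one earlier neighbour. Such an order gives an explicit two-variable formula. Conversely, the quantifiers of a two-variable formula, read from left to right, already form such an order. No query plan is built.

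\item We translate a matrix expression into a collection of conjuncts together with a row variable and a column variable, which may coincide. The identity matrix then needs no equality atom, and atoms that bound the output indices are added only once, at the end. This removes the logics with equality and the case analyses that go with them.

\item We obtain the q-hierarchical case from the same four translations, by checking one further property of each. We also clarify a convention: on arbitrary databases the equivalence with $\hFO$ holds if comparisons $x\le c$ count as atoms in the definition of q-hierarchical, and fails otherwise. The equivalence with $\qhML$ holds under both conventions.
\end{enumerate}

Section~\ref{sec:prelim} defines the languages, and Section~\ref{sec:enc} explains how they are compared and states the main theorem. Its proof occupies Section~\ref{sec:cq}, which relates CQs to formulas, and Section~\ref{sec:ml}, which relates formulas to matrix expressions. Section~\ref{sec:eval} derives the evaluation algorithms, and Section~\ref{sec:concl} concludes.

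\subsection{Related work}
The statements proved here are Theorems~5.1, 6.1, 7.1 and~8.1 and Corollaries~6.2 and~8.2 of~\cite{MRV}, with Theorem~7.1 read as in item~3 above. That paper also treats matrix addition, algorithms for CQs of higher arity, and conditional lower bounds; we neither use nor reprove those results. Our translation from formulas to expressions is essentially theirs, with a dummy index that merges the cases.

The tools behind the other translations are known. Riveros, Scheidt and Schweikardt~\cite[Section~4]{RSS} record as folklore, and prove, a description of free-connex CQs over binary schemas by forests; we include the short argument that we need. Kolaitis and Vardi~\cite{KV} relate treewidth to the number of variables. Elimination along an order that starts with the free variables is used by Chen~\cite{Chen} and, over semirings, by Abo Khamis, Ngo and Rudra~\cite{FAQ}. Our nested orders are a binary version of the q-trees of Berkholz, Keppeler and Schweikardt~\cite{BKS} and of the canonical free-top variable orders of Kara et al.~\cite{KNOZ}.

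Expressing matrix operations by gluing row and column labels is the calculus of bi-labelled graphs, as developed by Man\v{c}inska and Roberson~\cite[Section~3.1]{MR}. We apply it to conjuncts instead of edges. What is new here is the combination of these tools into a shorter proof. We are not aware of an earlier proof of the characterization other than that of~\cite{MRV}.

\section{Preliminaries}\label{sec:prelim}

The definitions follow~\cite{MRV}.

\paragraph{Semirings, schemas and instances.}
We fix a commutative semiring $(K,\oplus,\odot,0_K,1_K)$ with $0_K\ne 1_K$. A \emph{schema} has finitely many \emph{size symbols}, including $1$, and finitely many \emph{matrix symbols}, each with a \emph{type} $\mA\colon(\alpha,\beta)$ made of two size symbols. An \emph{instance} $\I$ gives each size symbol a positive integer $\alpha^\I$, with $1^\I=1$, and each $\mA\colon(\alpha,\beta)$ an $\alpha^\I\times\beta^\I$ matrix over $K$.

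\paragraph{Fragments of Matlang.}
Expressions are built from matrix symbols, all-ones columns $\ones^\alpha\colon(\alpha,1)$ and identity matrices $\Id^\alpha\colon(\alpha,\alpha)$. The operations are the transpose $e^T$, the scalar product $e_1\times e_2$ with $e_1\colon(1,1)$, the pointwise product $e_1\odot e_2$ of expressions of equal type, and the matrix product $e_1\cdot e_2$ of $e_1\colon(\alpha,\beta)$ and $e_2\colon(\beta,\gamma)$. The value $\sem{e}(\I)$ is the usual one. A \emph{matrix query} is $\mH:=e$, with $\mH$ a fresh symbol of the type of $e$.

In $\fcML$, every matrix product must have a vector operand, that is, $1\in\{\alpha,\beta,\gamma\}$. An expression is \emph{simple} if all its matrix products have the form $e\cdot\ones^\beta$. The \emph{expansions} of $e$ are $e\cdot(\ones^\alpha)^T$ and $\ones^\alpha\cdot e$, when well-typed. The language $\qhML$ consists of the expressions $f_1$ and $f_1\odot f_2$, where each $f_k$ is simple or an expansion of a simple expression.

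\paragraph{Formulas and queries.}
A \emph{database} gives each constant symbol a positive integer, with $1$ denoting $1$, and each relation symbol of arity $r$ a finitely supported function $\mathbb{N}_{>0}^r\to K$. Throughout the paper, \emph{all arities are at most two}. \emph{Formulas} are built with $\wedge$ and $\exists$ from \emph{relational atoms} $R(\bar x)$ and \emph{comparison atoms} $x\le c$. A comparison has value $1_K$ when true and $0_K$ otherwise, $\wedge$ is evaluated by $\odot$, and $\exists z$ sums over the values of $z$. A \emph{sentence} is a formula without free variables. In the semantics of~\cite{MRV}, a quantifier whose variable is not free in its scope has no effect, so we assume there are none. Every variable then occurs in an atom, and all sums are finite. We identify formulas that differ only in the names of bound variables, and keep these names distinct from one another and from the free variables.

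A \emph{query} is $H(\bar x)\gets\varphi$, where the \emph{head} $H(\bar x)$ has a fresh relation symbol and lists the free variables of the \emph{body} $\varphi$, possibly with repetition. It outputs the relation defined by $\varphi$; for the head $H(x,x)$, this relation is $0_K$ off the diagonal. Queries are \emph{equivalent} if they agree on all databases. A \emph{CQ} is a query with a body $\exists\bar z.\,a_1\wedge\dots\wedge a_n$, for atoms $a_i$. (As in~\cite{MRV}, equalities in a CQ are taken to have been removed by unifying variables.) By distributivity, moving all quantifiers of a query to the front gives an equivalent CQ, its \emph{prenex form}.

\paragraph{Free-connex and q-hierarchical CQs.}
A \emph{join tree} for a set of atoms is a tree on these atoms in which, for each variable, the atoms containing it are connected. A CQ is \emph{free-connex} if the atoms of its body have a join tree, and still have one when the head is added.

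Let $\at(x)$ be the set of atoms of the body that contain $x$. We call a CQ \emph{strictly q-hierarchical} if, for all variables $x$ and $y$,
\begin{enumerate}
\item[(Q1)] $\at(x)$ and $\at(y)$ are disjoint or comparable under inclusion, and
\item[(Q2)] if $x$ is free and $\emptyset\ne\at(x)\subsetneq\at(y)$, then $y$ is free.
\end{enumerate}
It is \emph{q-hierarchical} if (Q1) and (Q2) hold for the sets $\atr(x)$ of relational atoms in $\at(x)$. This second notion depends only on the relational part of the query, as in~\cite[Sections~7 and~11]{MRV}.

\paragraph{Two-variable fragments.}
The logic $\FO$ consists of the formulas that can be written with two variable names. Equivalently, \emph{every subformula has at most two free variables}, and this is the form we use. The equivalence is standard (see, e.g., \cite{AW}): working from the outside in, at $\exists z.\chi$ at most one name is taken by a free variable, and $z$ receives the other.

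An $\FO$ formula is \emph{simple} if $\free(\chi_1)=\free(\chi_2)$ for each of its subformulas $\chi_1\wedge\chi_2$. An $\hFO$ formula is a conjunction of simple formulas $\varphi_1,\dots,\varphi_k$ with free variables in $\{x,y\}$, such that $\{x\}$, $\{y\}$ and $\{x,y\}$ do not all occur among the sets $\free(\varphi_i)$. An $\FO$ formula that starts with a quantifier has at most one free variable, so by induction:
\begin{equation}\label{eq:simple}
\text{a simple formula with two free variables is a conjunction of atoms containing both.}
\end{equation}

\section{From matrices to relations and back}\label{sec:enc}

\paragraph{Encodings.}
An \emph{encoding} $\Rel$ turns each size symbol into a constant symbol, which we denote by the same letter, and each matrix symbol $\mA$, including the output symbol, into a relation symbol $A$. The arguments of $A$ are the row and column index of $\mA$, except that an index with size symbol $1$ may be \emph{omitted}. The database $\Rel(\I)$ stores the dimensions and entries of $\I$, and its relations are $0_K$ outside the dimensions. These are exactly the consistent databases of~\cite{MRV}, so the two notions of simulation used there become one. The queries $\mH:=e$ and $Q$ \emph{simulate} each other if, for all $\I$, the output of $Q$ on $\Rel(\I)$ encodes $\sem{e}(\I)$.

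\paragraph{Well-typed queries.}
A formula or query is \emph{well-typed} if each variable $z$ can be given a size symbol $\tau(z)$ as follows: whenever $z$ is an argument of a relational atom or of the head, $\tau(z)$ is the size symbol of that index, and every comparison on $z$ is $z\le\tau(z)$. On $\Rel(\I)$, every atom containing $z$ then vanishes for $z>\tau(z)^\I$. Hence a well-typed query is $0_K$ outside the dimensions of $\mH$, and on these databases \emph{we let each variable $z$ range over $1,\dots,\tau(z)^\I$ only}. In this range, comparisons have value $1_K$.

A matrix language and a relational language are \emph{equally expressive} if, under every encoding, each query of the first is simulated by a well-typed query of the second, and each well-typed query of the second is simulated by a query of the first.

\begin{thm}[Mu\~noz, Riveros and Vansummeren]\label{thm:main}\leavevmode
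\begin{enumerate}
\item $\fcML$, $\FO$ queries and binary free-connex CQs are equally expressive.
\item $\qhML$ is equally expressive as each of the following: $\hFO$ queries, binary strictly q-hierarchical CQs, and binary q-hierarchical CQs.
\end{enumerate}
\end{thm}

\section{Conjunctive queries and $\FO$}\label{sec:cq}

This section proves the relational half of Theorem~\ref{thm:main}, which holds on all databases and needs no typing.

\begin{thm}\label{thm:cq}
Every binary free-connex CQ is equivalent to an $\FO$ query, and conversely. The same holds for binary strictly q-hierarchical CQs and $\hFO$ queries. The translations preserve well-typedness.
\end{thm}

We first describe both classes of CQs by orders, and then give the two directions.

\subsection{Tree orders}

Two distinct variables are \emph{neighbours} in a set of atoms if some atom contains both. This defines the \emph{graph} of the set.

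\begin{lem}[Folklore]\label{lem:forest}
A non-empty finite set of atoms of arity at most two has a join tree if and only if its graph is a forest.
\end{lem}
\begin{proof}
Given a join tree with several atoms, delete a leaf $a$. What remains is a join tree, whose graph is a forest by induction. Each variable of $a$ that occurs elsewhere occurs in the atom adjacent to $a$. So if $a$ adds an edge, this edge has a new endpoint and closes no cycle.

Given a forest, root its trees. List the two-variable atoms by increasing depth of their edges, followed by the other atoms. Each atom either repeats an earlier edge or shares at most one variable with the earlier atoms. So each atom after the first can be attached to an earlier one that contains all the shared variables. This builds a join tree.
\end{proof}

A \emph{tree order} of a CQ is a linear order of its variables, with the free ones first, in which each variable $z$ has at most one earlier neighbour in the body. This neighbour, if it exists, is the \emph{parent} $p(z)$, and $z$ is its \emph{child}. The order is \emph{nested} if $\at(z)\subseteq\at(p(z))$ whenever $z$ has a parent.

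\begin{lem}\label{lem:order}
A binary CQ is free-connex if and only if it has a tree order. It is strictly q-hierarchical if and only if it has a nested tree order.
\end{lem}
\begin{proof}
Let $G$ be the graph of the body together with the head. Subgraphs of forests are forests, so by Lemma~\ref{lem:forest} the CQ is free-connex exactly when $G$ is a forest. In that case the free variables are adjacent in $G$ if there are two, and a search of $G$ that starts with them gives a tree order. Conversely, in a tree order each variable has at most one earlier neighbour in $G$, because the head can only join the first two variables. The last vertex of a cycle would have two.

Now assume (Q1) and (Q2). List the free variables and then the bound ones, sorting each group by non-increasing $|\at(\cdot)|$. Let $w$ be an earlier neighbour of $z$. The inclusion $\at(w)\subsetneq\at(z)$ is ruled out by the sorting within a group, and by (Q2) between the groups. So $\at(z)\subseteq\at(w)$ by (Q1). A second earlier neighbour of $z$ would therefore put three variables in one atom, and we have a nested tree order. Conversely, in a nested tree order, $\at(z)\subseteq\at(w)$ whenever these sets meet and $w$ precedes $z$. This gives (Q1), and it gives (Q2) because the free variables come first.
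\end{proof}

\subsection{From CQs to two-variable formulas}

\begin{prop}\label{prop:cq-fo}
A binary CQ with a tree order is equivalent to an $\FO$ query, and to an $\hFO$ query if the order is nested.
\end{prop}
\begin{proof}
Going from the last variable to the first, define
\[
\psi_z\ :=\bigwedge_{\substack{\text{atoms $a$ whose}\\ \text{last variable is $z$}}} a\quad\wedge\bigwedge_{\substack{\text{bound children}\\ \text{$w$ of $z$}}}\exists w.\psi_w ,
\]
where ``last'' refers to the tree order, and put
\begin{equation}\label{eq:nf}
\psi\ :=\bigwedge_{\text{nullary atoms }a} a\quad\wedge\bigwedge_{\substack{\text{bound $z$}\\ \text{without parent}}}\exists z.\psi_z\quad\wedge\ \bigwedge_{\text{free }z}\psi_z .
\end{equation}
Repeated atoms are kept and empty conjunctions are left out. Each occurrence of an atom in the CQ appears exactly once in $\psi$. If it contains a bound variable $z$, it appears inside $\psi_z$, since its last variable is $z$ or a child of $z$, and such a child is bound. So the prenex form of $\psi$ is the body of the CQ, up to the order of atoms and quantifiers. The conjuncts of $\psi_z$ have no free variables besides $z$ and $p(z)$, and those of $\psi$ have only head variables free. Hence $\psi\in\FO$.

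Suppose the order is nested. If $z$ has no parent, every conjunct of $\psi_z$ has $z$ as its only free variable. If $z$ has a parent, every atom containing $z$ has exactly the variables $z$ and $p(z)$. Then $z$ has no child, and $\psi_z$ consists of such atoms. By induction, every $\psi_z$ is simple. At most two of the conjuncts in~\eqref{eq:nf} are not sentences, so $\psi\in\hFO$.
\end{proof}

\subsection{From two-variable formulas to CQs}

\begin{prop}\label{prop:fo-cq}
The prenex form of an $\FO$ query has a tree order. That of an $\hFO$ query has a nested tree order.
\end{prop}
\begin{proof}
List the free variables, and then the bound variables in the left-to-right order of their quantifiers. A free variable has at most one earlier variable. Let $z$ be bound in the subformula $\exists z.\chi$. All atoms containing $z$ lie in $\chi$, and the variables bound inside $\chi$ come after $z$. So every earlier neighbour of $z$ is free in $\chi$. As $\chi$ has at most one free variable besides $z$, this is a tree order.

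Now let the body be an $\hFO$ formula $\varphi_1\wedge\dots\wedge\varphi_k$. If the bound variable $z$ has a parent, then $\chi$ is simple with free variables $z$ and $p(z)$, and $\at(z)\subseteq\at(p(z))$ by~\eqref{eq:simple}. It remains to consider two free variables that are neighbours. Both are then free in some $\varphi_i$, so we can name them $x,y$ in such a way that no $\free(\varphi_j)$ equals $\{y\}$. By~\eqref{eq:simple} again, $\at(y)\subseteq\at(x)$, and we put $x$ first.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cq}]
Combine Lemma~\ref{lem:order} with Propositions~\ref{prop:cq-fo} and~\ref{prop:fo-cq}. Both translations keep the head and the atoms, and hence the typing.
\end{proof}

\subsection{Comparison atoms}

On databases that encode matrices, the two notions of q-hierarchical have the same expressive power.

\begin{lem}\label{lem:comp}
Every strictly q-hierarchical CQ is q-hierarchical. Every well-typed q-hierarchical CQ agrees on all databases $\Rel(\I)$ with a well-typed strictly q-hierarchical CQ.
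\end{lem}
\begin{proof}
Condition (Q1) passes from $\at$ to $\atr$. So does (Q2), because under (Q1), $\emptyset\ne\atr(x)\subsetneq\atr(y)$ implies $\at(x)\subsetneq\at(y)$. For the second claim, delete each comparison whose variable occurs in a relational atom; it has value $1_K$. Afterwards, each variable $z$ either satisfies $\at(z)=\atr(z)$ or has no neighbour.
\end{proof}

On arbitrary databases the notions differ, and ``strictly'' cannot be dropped from Theorem~\ref{thm:cq}. Thus \cite[Theorem~7.1]{MRV} has to be read with comparisons counted as atoms, which is how the query plans in its proof treat them.

\begin{exa}
Over the vocabulary $\{A,1\}$, the CQ $H(x)\gets\exists y.\,A(x,y)\wedge y\le 1$ is q-hierarchical. Let $A$ be $1_K$ at $(2,1)$ and $(3,4)$, and $0_K$ elsewhere. The output is $1_K$ at $2$ and $0_K$ at $3$. By~\eqref{eq:simple}, an $\hFO$ formula with the single free variable $x$ is a conjunction of sentences, atoms $A(x,x)$ and $x\le1$, and formulas $\exists y.\chi$ where $\chi$ is a conjunction of atoms $A(x,y)$ and $A(y,x)$. Each of these has the same value at $2$ and at $3$. So no $\hFO$ query is equivalent to this CQ.
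\end{exa}

\section{The free-connex and q-hierarchical fragments of Matlang}\label{sec:ml}

We turn to the matrix half of Theorem~\ref{thm:main}.

\begin{thm}\label{thm:ml}
The language $\fcML$ is equally expressive as $\FO$ queries, and $\qhML$ is equally expressive as $\hFO$ queries.
\end{thm}

Its two directions are Propositions~\ref{prop:fo-ml} and~\ref{prop:ml-fo}. We fix an encoding $\Rel$ and write $\varphi(\nu)$ for the value of $\varphi$ on $\Rel(\I)$ under the valuation $\nu$.

\subsection{From two-variable formulas to Matlang}

\begin{prop}\label{prop:fo-ml}
Every well-typed $\FO$ query is simulated in $\fcML$, and every well-typed $\hFO$ query in $\qhML$.
\end{prop}
\begin{proof}
Let $*$ be a dummy index with $\tau(*)=1$. Consider pairs $(x,y)$ whose entries are variables or $*$, with no variable repeated. An expression $e\colon(\tau(x),\tau(y))$ \emph{computes $\varphi$ at $(x,y)$} if $\free(\varphi)\subseteq\{x,y\}$ and $\sem{e}(\I)_{ij}=\varphi(x\mapsto i,y\mapsto j)$ for all $\I,i,j$. Transposition swaps the pair. An expansion replaces a $*$ by a new variable: $e\cdot(\ones^{\tau(y)})^T$ leads from $(x,*)$ to $(x,y)$, and $\ones^{\tau(x)}\cdot e$ from $(*,y)$ to $(x,y)$.

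We claim that a well-typed $\varphi\in\FO$ is computed by an $\fcML$ expression at each pair whose variables are exactly $\free(\varphi)$, and by a simple expression if $\varphi$ is simple. Up to swapping there is only one such pair. We use induction on $\varphi$.
\begin{itemize}
\item For $x\le\alpha$ take $\ones^\alpha$. For $A(x,x)$ take $(\mA\odot\Id^{\tau(x)})\cdot\ones^{\tau(x)}$. For any other atom with symbol $A$ take $\mA$.
\item For $\exists y.\chi$ take $e\cdot\ones^{\tau(y)}$, where $e$ computes $\chi$ at a pair $(x,y)$ as in the claim.
\item For $\chi_1\wedge\chi_2$, expand the expressions for $\chi_1$ and $\chi_2$ to the required pair and take their pointwise product. If $\varphi$ is simple, no expansion is needed.
\end{itemize}

For a query with body $\varphi$, a head without repetition specifies a pair, with $*$ at the omitted indices, and we take the expression computing $\varphi$ there. For the head $H(x,x)$ we take $\Id^{\tau(x)}\odot(e\cdot(\ones^{\tau(x)})^T)$, where $e$ computes $\varphi$ at $(x,*)$.

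If $\varphi\in\hFO$, first merge its simple conjuncts with equal sets of free variables; they stay simple. If $\varphi$ is a sentence, it is now simple. Otherwise there remain one or two conjuncts with free variables, and possibly a sentence. Compute each by a simple expression, and absorb the sentence into one of the others using $\times$. The remaining expressions need at most one expansion each, so their pointwise product is in $\qhML$. If $\varphi$ has a single free variable, there is one expression and no expansion. Then $e$ is simple, so the expression for the head $H(x,x)$ is in $\qhML$ too.
\end{proof}

\subsection{From Matlang to two-variable formulas}

Let $e\colon(\alpha,\beta)$. Take variables $x$ and $y$, \emph{possibly the same}, with $\tau(x)=\alpha$ and $\tau(y)=\beta$, and put $V=\{v\in\{x,y\}\mid\tau(v)\ne1\}$. Let $\Phi$ be a finite multiset of well-typed $\FO$ formulas with free variables in $V$. We call $(x,y;\Phi)$ a \emph{description} of $e$ if, for all $\I,i,j$,
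\begin{equation}\label{eq:desc}
\sem{e}(\I)_{ij}\ =\bigoplus_{\nu(x)=i,\ \nu(y)=j}\ \ \bigodot_{\varphi\in\Phi}\varphi(\nu).
\end{equation}
Here $\nu$ ranges over the valuations of $\{x,y\}$. The sum is empty if $x=y$ and $i\ne j$, and has one term otherwise. An empty product is $1_K$.

\begin{exa}
Let $\mA\colon(\alpha,\alpha)$ with $\alpha\ne1$. Then $(x,x;\emptyset)$ describes $\Id^\alpha$, and $(x,x;\{A(x,x)\})$ describes $\mA\odot\Id^\alpha$. The column $(\mA\odot\Id^\alpha)\cdot\ones^\alpha$ is described by $(x,y;\{A(x,x)\})$ with $\tau(y)=1$.
\end{exa}

\begin{prop}\label{prop:ml-fo}
Every $\fcML$ query is simulated by a well-typed $\FO$ query, and every $\qhML$ query by a well-typed $\hFO$ query.
\end{prop}
\begin{proof}
We build a description of each $\fcML$ expression by induction. Let $(x_k,y_k;\Phi_k)$ describe $e_k$, with no variable shared between the two descriptions, and let $\Phi$ be the multiset union of $\Phi_1$ and $\Phi_2$. We will identify free variables of equal type. This replaces the set of free variables of each subformula by its image, so it preserves typing, membership in $\FO$, and simplicity.
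\begin{itemize}
\item For $\Id^\alpha$ take $(x,x;\emptyset)$. For $\ones^\alpha$ take $(x,y;\emptyset)$ with $x\ne y$.
\item For $\mA$ take $(x,y;\{\varphi\})$ with $x\ne y$, where $\varphi$ is $A(x,y)$ with omitted indices dropped and the remaining variables of type $1$ quantified.
\item For $e_1^T$ take $(y_1,x_1;\Phi_1)$.
\item For $e_1\times e_2$ take $(x_2,y_2;\Phi)$. Here $\Phi_1$ consists of sentences.
\item For $e_1\odot e_2$ identify $x_1$ with $x_2$ and $y_1$ with $y_2$, and take $(x_1,y_1;\Phi)$.
\item For $e_1\cdot e_2$ identify $y_1$ with $x_2$, call this variable $z$, and take $(x_1,y_2;\Phi')$. If $z\in\{x_1,y_2\}$, then $\Phi'=\Phi$. Otherwise, replace the members $\chi_1,\dots,\chi_m$ of $\Phi$ in which $z$ is free by $\exists z.(\chi_1\wedge\dots\wedge\chi_m)$; if $m=0$, add $\exists z.\,z\le\tau(z)$ instead.
\end{itemize}
Equation~\eqref{eq:desc} is immediate in all cases but the last. There, multiplying the two instances of~\eqref{eq:desc} and summing over the inner index gives the sum of $\bigodot_{\varphi\in\Phi}\varphi(\nu)$ over the valuations $\nu$ of $\{x_1,z,y_2\}$ with $\nu(x_1)=i$ and $\nu(y_2)=j$. By distributivity, this is~\eqref{eq:desc} for $\Phi'$. The new formula is in $\FO$ because, in $\fcML$, one of $x_1,z,y_2$ has type $1$ and so is not free in $\Phi$.

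Now let $(x,y;\Phi)$ describe $e$. Take the head $H(x,y)$, with omitted indices dropped. As the body, take the conjunction of $\Phi$ and of the comparisons $v\le\tau(v)$ for the head variables $v$ that are not free in $\Phi$. If this conjunction is empty, take $\exists z.\,z\le1$. The result is a well-typed $\FO$ query, and it simulates $\mH:=e$ by~\eqref{eq:desc}.

It remains to show that this query is in $\hFO$ when $e\in\qhML$. For simple expressions the construction has the following invariant: \emph{every member of $\Phi$ is simple, and its set of free variables is $\emptyset$ or $V$.} This holds in the base cases and is preserved by the transpose and by $\times$. It is preserved by $\odot$, which maps the sets $V$ of both operands onto the new one. In $e_1\cdot\ones^\beta$, the second operand contributes no formula and $y_2$ has type $1$. If $z=x_1$, neither $\Phi$ nor $V$ changes. Otherwise the new set is $V\setminus\{z\}$. All $\chi_i$ have free variables $V$, so their quantified conjunction is simple and has free variables $V\setminus\{z\}$, as required. Any other member has $\emptyset$ or, if $z\notin V$, the set $V$ itself.

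An expansion multiplies along an index of type $1$ by an operand without formulas, so it adds at most the sentence $\exists z.\,z\le1$. Hence, for $f_1$ and for $f_1\odot f_2$ in $\qhML$, all members of $\Phi$ are simple, and at most two non-empty sets of free variables occur among them. Finally, if a comparison is added for a head variable, that variable is not free in $\Phi$, so no conjunct has two free variables. In either case the body is in $\hFO$.
\end{proof}

\subsection{Equivalence with conjunctive queries}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Theorem~\ref{thm:ml} relates the matrix languages to $\FO$ and $\hFO$. Theorem~\ref{thm:cq} relates these logics to free-connex and strictly q-hierarchical CQs, preserving well-typedness. Lemma~\ref{lem:comp} extends the second equivalence to q-hierarchical CQs.
\end{proof}

\section{Efficient evaluation}\label{sec:eval}

The proof of the main theorem is complete. As an application, we read off from~\eqref{eq:nf} the upper bounds of~\cite{MRV} for matrix queries. The tables below form view trees in the sense of~\cite{KNOZ}.

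The query is fixed, and an instance is given by its dimensions and non-zero entries. An update changes one entry. We use a RAM with constant-time semiring operations and zero tests, and with lookup tables that can be accessed and modified in constant time and listed with constant delay. For each dimension $n$, we assume that the $n$-fold sum of $1_K$ is available in constant time, as it is for the Booleans, the natural numbers and the reals. Some such assumption is needed, since this sum is the value of $(\ones^\alpha)^T\cdot\ones^\alpha$. Following~\cite{MRV}, $K$ is \emph{sum-maintainable} if multisets over $K$ support initialization, insertion, deletion and retrieval of their sum in constant time.

\begin{cor}
Let $K$ have no zero divisors. The non-zero output entries of an $\fcML$ query can be enumerated with constant delay after linear preprocessing. If the query is in $\qhML$ and $K$ is sum-maintainable, updates can also be processed in constant time.
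\end{cor}
\begin{proof}
Use an encoding that omits no index. Propositions~\ref{prop:ml-fo} and~\ref{prop:fo-cq} give a well-typed CQ with a tree order, which is nested for $\qhML$. Repeatedly delete a comparison whose variable occurs in another atom, and then form~\eqref{eq:nf}. A remaining comparison on $z$ is the whole of $\psi_z$, and $z$ has no neighbour. It contributes a sum of ones if $z$ is bound, and an all-ones vector, which we do not store, if $z$ is free.

Store the non-zero values of all other atoms and formulas $\psi_z$ and $\exists z.\psi_z$ in tables. Each table is built in linear time by one scan of an input matrix or of a table below it. For $\psi_z$, scan a conjunct that has all its free variables and look up the others.

Let $s$ be the product of the sentences in~\eqref{eq:nf}. Let $u$ and $v$ be the values of $\psi_x$ and $\psi_y$ for the first and second free variable, with $u=1_K$ if $\psi_x$ is empty. Up to transposition, the output is diagonal with entries $s\odot u(i)$, or has entries $s\odot u(i)\odot v(j)$, or has entries $s\odot u(i)\odot v(i,j)$. Such a product is non-zero exactly when its factors are. In the first two cases we loop over the supports. In the third, we store $v$ by rows and keep a table of the non-empty rows $i$ with $u(i)\ne0_K$. Both methods have constant delay.

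If the order is nested, the conjuncts of each $\psi_z$ have the same free variables. Changing one entry of a table then affects at most one entry of the table above it. We recompute that entry by lookups or, for a quantifier, from a maintained multiset of its non-zero summands. So an update changes constantly many entries, including those of the table of rows, each in constant time.
\end{proof}

\section{Conclusions and future work}\label{sec:concl}

We have proved the characterization of $\fcML$ and $\qhML$ from two observations. A two-variable formula is a CQ whose quantifiers have been placed along a tree order, and a matrix operation acts on formulas by identifying variables and summing out at most one of them. The q-hierarchical case is the one in which the order is nested.

It would be interesting to find equally direct arguments for fragments with matrix addition or pointwise functions, the extensions proposed in~\cite{MRV}. Another question is whether the conditional lower bounds of that paper become simpler when they start from the absence of a tree order or of a nested one.

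\end{document}
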